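\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bQ}{\mathbf{Q}}
\numberwithin{equation}{section}

\begin{document}
\begin{titlepage}
\vspace*{1cm}
\begin{center}
{\LARGE\bf Quantum multiparticle $\mathcal{N}{=}\,8$ mechanics}

\vspace{0.3cm}

{\LARGE\bf with $F(4)$ symmetry from cubic forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2.5cm}

\begin{center}{\bf Abstract}\end{center}
We classify and quantize the $F(4)$ superconformal sigma models with $N$ bosonic
and $8N$ fermionic variables and supercharges at most cubic in the fermions.
They are labelled by real cubic forms and depend on $N(N{-}1)(N{-}2)/6$ essential
parameters. The classical matrix model of Fedoruk and Ivanov corresponds to the
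single form $\Tr M^3$. For every form we find normalizable lowest-weight states
of oscillator energy $2N/3$. We also show that any $OSp(8|2)$ mechanics gives an
$F(4)$ mechanics after adding one boson and eight fermions. A reduction of the
matrix models yields classical and quantum $n$-particle $F(4)$ systems with a
Calogero-like potential and a continuous coupling constant. One of these systems
is built on the rational Calogero model and has an integrable bosonic limit.
\end{titlepage}

\section{Introduction}

Superconformal mechanics describes particles near the horizons of extremal black
holes and supplies candidate duals of $AdS_2$ backgrounds (see the review
\cite{review}). With eight Poincar\'e supercharges there are four simple
superconformal algebras: $osp(8|2)$, $su(1,1|4)$, $osp(4^*|4)$ and the
exceptional algebra $F(4)$.

Few systems with $F(4)$ symmetry are known. The general action of one
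$({\bf 1,8,7})$ multiplet was found in \cite{KRT}, its $F(4)$ invariance was
established in \cite{DI}, and the quantum one-particle model was solved in
\cite{AKT}. More recently, bosonic R-symmetry currents were coupled to the same
eight fermions \cite{KN1} (see also \cite{KN2,IS}). For $osp(8|2)$, by contrast,
there are many-body Calogero and Euler--Calogero--Moser models
\cite{KLS1,KLS2,KLPS}, whose two-body sectors were examined in \cite{KS}.

To our knowledge, the only interacting multiparticle $F(4)$ system in the
literature is that of Fedoruk and Ivanov \cite{FI}. It is a classical model of a
Hermitian $n\times n$ matrix $M$ with the kinetic term $\Tr(M\dot M\dot M)$. Two
of the problems left open in \cite{FI} are to realize its superalgebra at the
quantum level, and to remove its angular variables supersymmetrically so that the
Calogero-like terms acquire constant numerators.

In the present paper we solve the first problem, and we solve the second one in
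the sense customary for supersymmetric Calogero models: the numerators become
constant up to fermionic terms. Both solutions come from a more general result.
We find all $F(4)$ sigma models with eight fermions per boson and supercharges at
most cubic in the fermions, classical as well as quantum. There is one such model
for each cubic form whose Hessian is positive definite somewhere. A particular
cubic form then leads to a formula which turns an arbitrary $OSp(8|2)$ mechanics
into an $F(4)$ mechanics.

Several of our tools are borrowed. Hessian metrics are familiar in
$\mathcal{N}{=}\,4$ mechanics \cite{KKLNS}, and cubic prepotentials define the
special real geometry of five-dimensional vector multiplets \cite{GST,AC}.
Writing a supercharge as a similarity transform of a simple differential is a
standard device \cite{Witten,Smilga}. The reduction we use is that of
\cite{KKS,Poly,EFK}; it was applied to matrix fermions in
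\cite{FIL,KLS1,KLPS}. What makes the $F(4)$ problem tractable is that the whole
$\mathcal{N}{=}\,8$ algebra follows from the nilpotency of one complex
supercharge.

The material is arranged in the following way. In Section 2 we solve the closure
conditions for $\mathrm{Spin}(7)$ covariant supercharges. In Section 3 we single
out the $F(4)$ models and construct lowest-weight states. Section 4 contains the
passage from $OSp(8|2)$ to $F(4)$. In Section 5 we reduce the matrix models to
Calogero-like systems. Section 6 summarizes the results and their limitations.
A linear independence property needed in Section 4 is proved in the Appendix.

\section{$\mathcal{N}{=}\,8$ supercharges with $\mathrm{Spin}(7)$ symmetry}

\subsection{Fermionic variables and the Cayley form}

Let $y^i$, $i=1,\ldots,N$, be local coordinates on a manifold with a positive
definite metric $g_{ij}$. The fermions are Hermitian operators $\psi^i_a$,
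$a=1,\ldots,8$, obeying
\be
\{\psi^i_a,\psi^j_b\}=g^{ij}\delta_{ab}\,.
\ee
The index $a$ is rotated by the $so(8)$ generators
$\Sigma_{ab}=\frac12 g_{ij}[\psi^i_a,\psi^j_b]$.

We take the Cayley four-form on $\mathbb{R}^8$ to be
\be\label{cayley}
\Phi=\frac12\,\varpi\wedge\varpi
+\mathrm{Re}\bigwedge_{r=0}^{3}\big(\varepsilon^{2r+1}+i\varepsilon^{2r+2}\big)\,,
\qquad
\varpi=\sum_{r=0}^{3}\varepsilon^{2r+1}\wedge\varepsilon^{2r+2}\,,
\ee
and use the following standard facts \cite{Bryant}. The stabilizer of $\Phi$ is
$\mathrm{Spin}(7)$ in its spinor representation ${\bf 8}$. The second-rank
tensors decompose into irreducible parts as
\be\label{dec}
S^2{\bf 8}={\bf 1}\oplus{\bf 35}\,,\qquad \Lambda^2{\bf 8}={\bf 7}\oplus{\bf 21}\,.
\ee
The map $(\Phi X)_{ab}:=\frac12\Phi_{abcd}X_{cd}$ equals $3$ on ${\bf 7}$ and
$-1$ on ${\bf 21}=so(7)$. The $so(7)$ generators are therefore
\be\label{J}
J_{ab}=\frac14\,(3\Sigma-\Phi\Sigma)_{ab}\,.
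\ee

It is convenient to introduce the complex fermions
\be
\theta^i=\frac{\psi^i_1+i\psi^i_2}{\sqrt2}\,,\qquad
\chi^i_r=\frac{\psi^i_{2r+1}-i\psi^i_{2r+2}}{\sqrt2}\,,\qquad r=1,2,3\,.
\ee
Wave functions depend on $y^i,\theta^i,\chi^i_r$, and the conjugate fermions act
as $\bar\theta^i=g^{ij}\partial/\partial\theta^j$,
$\bar\chi^i_r=g^{ij}\partial/\partial\chi^j_r$. The scalar product is the Fock
product $(\cdot\,,\cdot)$ integrated with $\sqrt G\,d^Ny$, where
$G=\det g_{ij}$. The Levi-Civita derivative is
\be\label{nabla}
\nabla_i=\partial_i-\Gamma^k_{ij}\Big(\theta^j\frac{\partial}{\partial\theta^k}
+\chi^j_r\frac{\partial}{\partial\chi^k_r}\Big).
\ee
Except in Section 3.3, Hermiticity is meant formally, that is, on smooth wave
functions of compact support.

\subsection{The nilpotent supercharge}

By a sigma model we mean a system with Hermitian supercharges
\be\label{class}
Q_a=-i\psi^i_a\nabla_i+\big(\mbox{terms linear and cubic in $\psi$, with
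$y$-dependent coefficients}\big)
\ee
which satisfy
\be\label{N8}
\{Q_a,Q_b\}=2\delta_{ab}H\,.
\ee
In this section we also require the $Q_a$ to transform as ${\bf 8}$ under
\eqref{J}. We shall see in Section 3.2 that $F(4)$ symmetry implies this
property.

By \eqref{dec}, the only invariant tensor of rank two is $\delta_{ab}$, and
there are four invariant tensors of rank four: three products $\delta\delta$ and
$\Phi$. Hence the general covariant form of \eqref{class} is
\be\label{ansatz}
\begin{gathered}
iQ_a=\psi^i_a(\nabla_i+iA_i)
+\frac12\,B_{ijk}:\!\psi^i_a\psi^j_b\psi^k_b\!:-\,\frac12\,T_a\,,\\
T_a:=\frac16\,\Phi_{abcd}\,C_{ijk}\,\psi^i_b\psi^j_c\psi^k_d\,.
\end{gathered}
\ee
The colons denote the antisymmetrized product. The tensors $A$, $B$, $C$ are
real, $B_{ijk}=-B_{ikj}$, and $C_{ijk}$ is totally symmetric.

Consider the complex supercharge
\be
\bQ:=\frac{i}{\sqrt2}\,(Q_1+iQ_2)\,.
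\ee
The map $X_{ab}\mapsto X_{ab}\{Q_a,Q_b\}$ on complex symmetric traceless tensors
is $\mathrm{Spin}(7)$ equivariant. Since ${\bf 35}$ is irreducible, this map
vanishes as soon as it annihilates one nonzero tensor. Taking
$X_{ab}=\lambda_a\lambda_b$ with $\lambda=(1,i,0,\ldots,0)$, we conclude that
{\it the algebra \eqref{N8} is equivalent to the single condition $\bQ^2=0$}.

Contracting \eqref{cayley} with $\lambda$ gives
\be
\frac{T_1+iT_2}{\sqrt2}=2W-\frac12\,C_{ijk}\,\theta^i\,[\chi^j_r,\bar\chi^k_r]\,,
\qquad W:=C_{ijk}\,\chi^i_1\chi^j_2\chi^k_3\,.
\ee
In addition,
$\frac12B_{ijk}\psi^j_b\psi^k_b=B_{ijk}(\theta^j\bar\theta^k+\chi^j_r\bar\chi^k_r)$.
Using \eqref{nabla} and $\Gamma^k_{ij}\theta^i\theta^j=0$, we obtain
\be\label{Qgen}
\bQ=\theta^i\Big(\partial_i+a_i
-\tilde\Gamma^k_{ij}\,\chi^j_r\frac{\partial}{\partial\chi^k_r}\Big)
+B_{ij}{}^k\,\theta^i\theta^j\frac{\partial}{\partial\theta^k}-W\,,
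\ee
where
\be\label{tG}
\tilde\Gamma^k_{ij}=\Gamma^k_{ij}-\frac12\,C_{ij}{}^k-B_{ij}{}^k\,,\qquad
a_i=iA_i-\frac34\,g^{jk}C_{ijk}+(\mbox{a trace of }B)\,.
\ee
The real part of $a_i$ comes from reordering the fermions.

\subsection{Cubic prepotential}

The only term of $\bQ^2$ which differentiates the wave function with respect to
$y$ is $B_{ij}{}^k\theta^i\theta^j\partial_k$. So $B_{ijk}$ has to be symmetric
in its first two indices. Being antisymmetric in the last two, it vanishes.

Now $\tilde\Gamma$ is a torsion-free connection. Let $\tilde\nabla$ be its
covariant derivative and $\tilde R$ its curvature. As $W$ is an odd element of a
Grassmann algebra, $W^2=0$, and
\be\label{Q2}
\bQ^2=\theta^i\theta^j\Big(\partial_ia_j
-\frac12\,\tilde R_{ij}{}^l{}_k\,\chi^k_r\frac{\partial}{\partial\chi^l_r}\Big)
-\big(\tilde\nabla_iC_{jkl}\big)\,\theta^i\chi^j_1\chi^k_2\chi^l_3\,.
\ee
The three fermionic structures are independent. Thus $\bQ^2=0$ means
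\be\label{cond}
da=0\,,\qquad \tilde R=0\,,\qquad \tilde\nabla C=0\,.
\ee
The first equation gives $dA=0$, so that $A_i$ is removed by a change of phase.
The second provides local coordinates with $\tilde\Gamma=0$. In these coordinates
$\Gamma^k_{ij}=\frac12C_{ij}{}^k$, that is, $\partial_ig_{jk}=C_{ijk}$. The third
equation says that $C_{ijk}$ is constant. Therefore
\be\label{hess}
g_{ij}=\partial_i\partial_j\F\,,\qquad
C_{ijk}=\partial_i\partial_j\partial_k\F\,,
\ee
where $\F$ is a polynomial of degree at most three.

Conversely, take any such polynomial and work where its Hessian is positive
definite. Put $A=B=0$. Then $\tilde\Gamma=0$ and
$a_i=-\frac34\partial_i\ln G$, and the supercharges become
\be\label{Qfin}
Q_a=-i\Big(\psi^i_a\nabla_i
-\frac1{12}\,\Phi_{abcd}\,C_{ijk}\,\psi^i_b\psi^j_c\psi^k_d\Big),
\ee
\be\label{Qnil}
\bQ=G^{3/4}\big(\theta^i\partial_i-W\big)\,G^{-3/4}\,.
\ee
The last operator is nilpotent because $W$ does not depend on $y$.

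We have proved that {\it the $\mathrm{Spin}(7)$ covariant $\mathcal{N}{=}\,8$
sigma models are, locally, exactly the systems \eqref{hess}, \eqref{Qfin} with
$\deg\F\leq3$}. For Poisson brackets the calculation is the same, except that the
real part of $a_i$ is absent. The statement is thus valid both classically and
quantum mechanically. At $N=1$ it gives the linear metric found in \cite{KRT}.

\subsection{Hamiltonian}

The Hamiltonian is $H=\frac18Q_aQ_a$. We have $\{\psi^i_a,T_a\}=0$, and
$\Gamma=\frac12C$ implies
$\nabla_iC_{jkl}=-\frac32\,C_{m(ij}C_{kl)}{}^m$. It follows that
\be\label{Ham}
H=-\frac12\,\nabla^2-\frac1{16}\,\psi^i_a\psi^j_a\,[\nabla_i,\nabla_j]
-\frac1{64}\,\Phi_{abcd}\,C_{ijm}C_{kl}{}^m\,\psi^i_a\psi^j_b\psi^k_c\psi^l_d
-\frac1{32}\,T_aT_a\,.
\ee

As a check, take $N=1$ and $\F=y^3/6$. In the flat coordinate
$x=\frac23y^{3/2}$ the tensor $C$ has the single component $c=2/(3x)$. The
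sixteen fermionic states split into ${\bf 1}\oplus{\bf 7}\oplus{\bf 8}$. On these
subspaces $\frac1{24}\Phi_{abcd}\psi_a\psi_b\psi_c\psi_d$ equals $-\frac72$,
$\frac12$, $0$, while $-T_aT_a/c^2$ equals $49$, $1$, $7$. Then \eqref{Ham}
gives the potentials
\be
\frac{91}{72\,x^2}\,,\qquad -\frac{5}{72\,x^2}\,,\qquad \frac{7}{72\,x^2}\,,
\ee
which are those of \cite{AKT}.

In terms of the matrices $(C_i)^k{}_j=C_{ij}{}^k$, the curvature of
\eqref{hess} is $-\frac14[C_i,C_j]$. If it vanishes at one point, the $C_i$ are
simultaneously diagonal in a basis orthonormal at that point. By total symmetry
only the components $C_{iii}$ survive, and $\F$ is a sum of polynomials in one
variable. So a model of this class with a flat metric consists of decoupled
particles.

\section{$F(4)$ superconformal symmetry}

\subsection{Generators of the superalgebra}

All generators will be taken at zero time. For a real function $K(y)$, put
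$\xi_i=\partial_iK$ and
\be\label{S}
S_a:=i[Q_a,K]=\xi_i\psi^i_a\,.
\ee
From \eqref{Qfin} we find
\be\label{QSgen}
\begin{aligned}
i\{Q_a,S_b\}={}&\delta_{ab}\Big(\xi^i\nabla_i+\frac12\,(\nabla_i\xi^i)\Big)
+\frac12\,(\nabla_i\xi_j)\,[\psi^i_a,\psi^j_b]\\
&-\frac18\,\Phi_{abcd}\,\xi^kC_{ijk}\,[\psi^i_c,\psi^j_d]\,.
\end{aligned}
\ee

Let the prepotential be homogeneous, and choose
\be\label{K}
\F=\frac16\,C_{ijk}\,y^iy^jy^k\,,\qquad K=\frac43\,\F\,.
\ee
Then $g_{ij}=C_{ijk}y^k$, and so
\be\label{xi}
\xi^i=\frac23\,y^i\,,\qquad \xi^kC_{ijk}=\frac23\,g_{ij}\,,\qquad
\nabla_i\xi_j=g_{ij}\,,\qquad \xi^i\xi_i=2K\,.
\ee
The antisymmetric part of \eqref{QSgen} becomes
$\Sigma-\frac13\Phi\Sigma=\frac43J$. The coefficient of $\delta_{ab}$ is the
anti-Hermitian dilatation operator
\be\label{E}
E=\frac23\,y^i\partial_i-\frac13\Big(\theta^i\frac{\partial}{\partial\theta^i}
+\chi^i_r\frac{\partial}{\partial\chi^i_r}\Big)+\frac N2\,.
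\ee
Thus the odd generators satisfy
\be\label{F4a}
\begin{gathered}
\{Q_a,Q_b\}=2\delta_{ab}H\,,\qquad \{S_a,S_b\}=2\delta_{ab}K\,,\\
\{Q_a,S_b\}=-i\delta_{ab}E-\frac{4i}{3}\,J_{ab}\,.
\end{gathered}
\ee

Under \eqref{E}, the operator \eqref{Qnil} has weight $-1$ and $\xi_i\theta^i$
has weight $+1$. By $\mathrm{Spin}(7)$ covariance the same holds for all $Q_a$
and all $S_a$. The other commutators follow from $H=Q_a^2$ and $K=S_a^2$ (no
sum):
\be\label{F4b}
\begin{gathered}
{}[E,Q_a]=-Q_a\,,\qquad [E,S_a]=S_a\,,\qquad [H,Q_a]=[K,S_a]=0\,,\\
[H,S_a]=-iQ_a\,,\qquad [K,Q_a]=iS_a\,,\\
[E,H]=-2H\,,\qquad [E,K]=2K\,,\qquad [H,K]=-E\,.
\end{gathered}
\ee
The $J_{ab}$ commute with $H,E,K$ and rotate $Q_a$, $S_a$ as spinors.

The even part of this superalgebra is $sl(2,\mathbb{R})\oplus so(7)$. It acts
faithfully and irreducibly on the odd part $({\bf 2},{\bf 8})$ and is spanned by
the anticommutators. The superalgebra is therefore simple, and by the
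classification \cite{Kac} it is $F(4)$. Hence {\it every real cubic form defines
a quantum $F(4)$ mechanics on the cone}
\be\label{cone}
\mathcal{C}=\{\,y:\ C_{ijk}y^k\ \mbox{is positive definite}\,\}\,,
\ee
{\it provided that this cone is not empty.}

\subsection{Completeness of the list}

Let us show that there are no other $F(4)$ sigma models. Suppose that the
operators \eqref{class} and a real function $K(y)$ are the Poincar\'e
supercharges and the conformal boost of an $F(4)$ superalgebra. No assumption is
made on the action of the R-symmetry.

The conformal supercharges are still given by \eqref{S}. The R-symmetry
generators form the antisymmetric part of $\{Q_a,S_b\}$, so they contain no
derivatives with respect to $y$. They rotate the $Q_a$ in the spinor
representation of $so(7)$. After a constant $\mathrm{O}(8)$ rotation of the index
$a$, this $so(7)$ is the stabilizer of \eqref{cayley}. Comparing the coefficients
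of $\partial_i$, we see that the generators rotate the $\psi^i_a$ in the same
way. When properly normalized, they can differ from \eqref{J} only by scalar
functions, and these functions vanish because $so(7)=[so(7),so(7)]$. The
supercharges are thus covariant under \eqref{J}, and Section 2 applies.

We may now use \eqref{QSgen}. The second-order terms of $[E,H]=-2H$ require
$\nabla_i\xi_j=g_{ij}$. The even part of $F(4)$ contains no ${\bf 7}$, so the
${\bf 7}$ component of \eqref{QSgen} must vanish. This gives
\be\label{seven}
g_{ij}=\frac32\,\xi^kC_{ijk}\,.
\ee
In the coordinates of Section 2.3 we then have
$\partial_i\xi^j=\delta^j_i-\frac12C_{ik}{}^j\xi^k=\frac23\delta^j_i$. A shift of
the origin makes $\xi^i=\frac23y^i$, and \eqref{seven} becomes
$g_{ij}=C_{ijk}y^k$. Finally, $K=\frac12\xi^i\xi_i$. We have arrived at
\eqref{K}. The same reasoning applies to Poisson brackets. Thus {\it every
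classical or quantum $F(4)$ sigma model whose conformal boost is a function of
the coordinates is locally one of the models of Section 3.1.}

The tensors $g$ and $C$ determine the flat connection $\tilde\Gamma$ and the
origin. Models related by a change of coordinates therefore have linearly
equivalent cubic forms. Consider the family
\be\label{family}
\F=\frac16\sum_i(y^i)^3+\sum_{i<j<k}\kappa_{ijk}\,y^iy^jy^k\,.
\ee
For small $\kappa_{ijk}$ its cone contains the point $(1,\ldots,1)$. At
$\kappa_{ijk}=0$ the tangent space to the $\mathrm{GL}(N)$ orbit is spanned by
the $N^2$ monomials $(y^i)^2y^j$, and \eqref{family} is a complementary slice.
So the models depend on $N(N-1)(N-2)/6$ essential parameters, and interaction
first appears at $N=3$.

The model of \cite{FI} is the classical system with $N=n^2$ and
\be\label{FIF}
\F=\frac13\,\Tr M^3\,.
\ee
Indeed, its metric is $2\,\Tr(M\,dM\,dM)$, and the cubic terms of its
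supercharges are built from the symmetrized trace of three matrices. The
normalization of this tensor is fixed by \eqref{seven}. Formulas \eqref{Qfin},
\eqref{Ham}, \eqref{S} and \eqref{K} provide the quantum realization asked for
in \cite{FI}.

\subsection{Lowest-weight states}

As usual \cite{dAFF}, we look for normalizable eigenstates of $H+K$. By
\eqref{Qnil}, the wave function
\be
\Omega=G^{3/4}\,\chi^1_1\chi^2_1\cdots\chi^N_1
\ee
satisfies $\bQ\,\Omega=0$. We claim that it is annihilated by all eight
supercharges.

The $so(7)$ weights of $\theta,\chi_1,\chi_2,\chi_3$ are $\frac12(1,1,1)$,
$\frac12(-1,1,1)$, $\frac12(1,-1,1)$, $\frac12(1,1,-1)$. The Fock vacuum has
weight $-\frac N2(1,1,1)$. So $\Omega$ has weight $(-N,0,0)$, which is
lexicographically the lowest one in the Fock space. It generates an irreducible
$so(7)$ module $\mathcal{V}$, that of symmetric traceless tensors of rank $N$.
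On the other hand, $\bQ$ is the highest-weight vector among the supercharges.

A highest-weight vector times a lowest-weight vector generates the whole tensor
product of two irreducible modules. Indeed, the raising operators first produce
all vectors of the second factor, and the lowering operators then produce the
rest. The equivariant map $Q_a\otimes\Omega'\mapsto Q_a\Omega'$ is therefore zero
on ${\bf 8}\otimes\mathcal{V}$. Together with \eqref{E}, this gives
\be
Q_a\Omega'=0\,,\qquad H\Omega'=0\,,\qquad E\,\Omega'=\frac{2N}{3}\,\Omega'\,,
\qquad \Omega'\in\mathcal{V}\,.
\ee

The relations \eqref{F4b} imply
\be
e^{K}(Q_a-iS_a)\,e^{-K}=Q_a\,,\qquad e^{K}(H+K)\,e^{-K}=H+E\,.
\ee
Hence the states $e^{-K}\Omega'$ are annihilated by all lowering operators
$Q_a-iS_a$ and have $H+K=2N/3$. The space $\mathcal{H}$ spanned by
\be\label{tower}
S_{a_1}\cdots S_{a_\ell}\,e^{-K}\Omega'\,,\qquad \ell=0,1,2,\ldots
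\ee
is invariant under $F(4)$. Since $H$ lowers the eigenvalue of $E$, the operator
$H+K$ is triangular on \eqref{tower}, with eigenvalues $2N/3+\ell$.

It remains to examine the scalar product. The cone \eqref{cone} is convex; fix a
point $y_0$ inside it. On its closure $6\F=g_{ij}(y)y^iy^j\geq0$. Equality
implies $g_{ij}(y)y^j=0$, hence $g_{ij}(y_0)y^iy^j=g_{ij}(y)y_0^iy^j=0$ and
$y=0$. So $K\geq\mathrm{const}\,|y|^3$ with a positive constant. The Fock norm of
\eqref{tower} is bounded by a polynomial times $G^{1/4}e^{-K}$, and all these
states are normalizable.

Integrating $Q_a$ by parts produces the flux of the current
$j^i=\sqrt G\,(\Psi,\psi^i_a\Psi')$. The operator $\psi^i_a$ has norm
$\sqrt{g^{ii}/2}$, and $Gg^{ii}$ is a polynomial. For $\Psi,\Psi'\in\mathcal{H}$
the current is thus bounded by a polynomial times $\sqrt G\,e^{-2K}$. Since $G=0$
on $\partial\mathcal{C}$, the flux through the boundary of
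$\mathcal{C}+\epsilon y_0$ tends to zero as $\epsilon\to0$. So the $Q_a$ are
symmetric on $\mathcal{H}$. The same is clear for the $S_a$, and it then follows
for their anticommutators.

We conclude that {\it for every cubic form with a nonempty cone, $\mathcal{H}$ is
a unitary lowest-weight $F(4)$ module of square-integrable wave functions. Its
lowest level has $H+K=2N/3$ and is a symmetric traceless $so(7)$ tensor of rank
$N$.} At $N=1$ this is the sevenfold degenerate level $2/3$ of \cite{AKT}.

\section{From $OSp(8|2)$ mechanics to $F(4)$ mechanics}

\subsection{Coupling to free multiplets}

The free system of $L$ bosons $Z^i$ and $8L$ fermions, with
$\{\psi^i_a,\psi^j_b\}=\delta^{ij}\delta_{ab}$, carries the $osp(8|2)$ generators
\be\label{free}
\begin{gathered}
\hat Q_a=-i\psi^i_a\partial_i\,,\qquad \hat S_a=Z^i\psi^i_a\,,\qquad
\hat\Sigma_{ab}=\frac12\,[\psi^i_a,\psi^i_b]\,,\\
\hat H=-\frac12\,\partial_i\partial_i\,,\qquad \hat K=\frac12\,Z^iZ^i\,,\qquad
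\hat E=Z^i\partial_i+\frac L2\,.
\end{gathered}
\ee
Their structure constants do not depend on $L$.

Let us add a coordinate $w$ and consider the cubic form
\be\label{wz}
\F=\frac16\,w^3+\frac12\,w\,z^iz^i\,.
\ee
In the variables $Z^i=wz^i$ its metric is diagonal,
\be\label{u}
ds^2=u^2dw^2+\frac{dZ^idZ^i}{w}\,,\qquad u:=\Big(w-\frac{2\hat K}{w^3}\Big)^{1/2},
\ee
and the cone is $w>0$, $w^4>2\hat K$. In the frame $e^0=u\,dw$,
$e^i=w^{-1/2}dZ^i$ the nonzero components of the spin connection and of $C$ are
\be\label{frame}
\begin{gathered}
\omega_{i0}=-\omega_{0i}=-\frac{e^i}{2wu}+\frac{Z^ie^0}{w^{5/2}u^2}\,,\\
C_{000}=\frac{w^4+6\hat K}{w^4u^3}\,,\qquad
C_{00i}=-\frac{2Z^i}{w^{5/2}u^2}\,,\qquad C_{0ij}=\frac{\delta_{ij}}{wu}\,.
\end{gathered}
\ee

We rescale the wave functions so that the measure becomes $dw\,d^LZ$. With frame
indices $A=(0,i)$, the Dirac operator in \eqref{Qfin} then turns into
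\be
\frac12\,\psi^A_a\,\{e_A^{\,\mu},\partial_\mu\}
+\frac12\,\omega_{A\,BC}:\!\psi^A_a\psi^B_b\psi^C_b\!:\,.
\ee
Rescaling and reordering could only add a real term linear in $\psi$, and such a
term is excluded because the operator is anti-Hermitian. Put $\eta_a=\psi^0_a$
and $\rho_{ab}=\frac12[\eta_a,\eta_b]$. Substitution of \eqref{frame} gives
\be\label{lift}
\begin{aligned}
iQ_a={}&i\sqrt w\,\hat Q_a+\eta_a\,u^{-1/2}\partial_w\,u^{-1/2}
-\frac{1}{2wu}\,\big(\hat\Sigma+\Phi\hat\Sigma\big)_{ab}\,\eta_b\\
&-\frac{1}{w^{5/2}u^2}\,\big(\rho-\Phi\rho\big)_{ab}\,\hat S_b
-\frac{w^4+6\hat K}{12\,w^4u^3}\,\Phi_{abcd}\,\eta_b\eta_c\eta_d\,.
\end{aligned}
\ee
The other generators are $H=\frac18Q_aQ_a$ and
\be\label{lift2}
\begin{gathered}
S_a=\frac23\,wu\,\eta_a+\frac{4}{3\sqrt w}\,\hat S_a\,,\qquad
K=\frac29\,w^3+\frac{4\hat K}{3w}\,,\\
E=\frac23\Big(w\partial_w+\frac12\Big)+\frac43\,\hat E\,,\qquad
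J=\frac14\,(3-\Phi)(\hat\Sigma+\rho)\,.
\end{gathered}
\ee

\subsection{Arbitrary $OSp(8|2)$ system}

The free variables enter \eqref{lift} and \eqref{lift2} only through the
generators \eqref{free}, and $L$ has dropped out. Let now the hatted operators be
those of an arbitrary $OSp(8|2)$ mechanics. By this we mean matrix differential
operators with the same (anti)commutation relations and Hermiticity properties as
\eqref{free}, where $\hat K$ is multiplication by a nonnegative function. We
adjoin $w$ and fermions $\eta_a$ with $\{\eta_a,\eta_b\}=\delta_{ab}$, which
anticommute with $\hat Q_a$ and $\hat S_a$.

For any hatted generator $X$ and any smooth function $f$, the Leibniz rule gives
\be\label{chain}
Xf(\hat K)=f(\hat K)X+f'(\hat K)\,[X,\hat K]
+\frac12\,f''(\hat K)\,[[X,\hat K],\hat K]\,,
\ee
because the next commutator with $\hat K$ vanishes in $osp(8|2)$.

Take the difference of the two sides of any defining relation of $F(4)$, with the
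generators \eqref{lift}, \eqref{lift2}. By \eqref{chain} and the
(anti)commutation relations, it can be written as a finite sum of terms
\be\label{normal}
f(w,\hat K)\;\partial_w^{\,\ell}\,\times(\mbox{ordered monomial in }\eta)\times
(\mbox{ordered monomial in }\hat S,\hat Q,\hat\Sigma,\hat E,\hat H)\,,
\ee
in which each odd operator occurs at most once. We use the same sequence of
reorderings in every realization, so the coefficients $f$ are universal.

By Section 3.1 the sum vanishes in the realization \eqref{free}, for every $L$.
It is shown in the Appendix that, for large $L$, the monomials in
\eqref{normal} are then linearly independent over functions of $w$ and $\hat K$.
Hence all the coefficients $f$ are zero, and the relation holds in every
realization. Keeping only single commutators gives the same argument for Poisson
brackets.

Thus {\it formulas \eqref{lift}, \eqref{lift2} turn any classical or quantum
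$OSp(8|2)$ mechanics into an $F(4)$ mechanics on the region $w>0$,
$w^4>2\hat K$.} The original system need not be a sigma model. In particular, the
construction applies to the $\mathcal{N}{=}\,8$ Calogero models of types
$A$, $B$, $C$, $D$ \cite{KLS1,KLPS} and to the Euler--Calogero--Moser model
\cite{KLS2}.

\section{Calogero-like reduction of the matrix models}

\subsection{Classical reduction}

Write a Hermitian $n\times n$ matrix as $M=w\,I+z$ with $\Tr\,z=0$, and consider
the $\mathrm{U}(n)$ invariant forms
\be\label{Fk}
\F=\frac16\,w^3+\frac12\,w\,\Tr\,z^2+\frac{\kappa}{6}\,\Tr\,z^3\,.
\ee
The cone contains $M=I$ for every real $\kappa$. After a rescaling of $w$ and
$z$, the form \eqref{FIF} is the case $\kappa=\sqrt n$. The formulas below hold
for any invariant cubic form.

Let $f(y_1,\ldots,y_n)$ be the restriction of $\F$ to diagonal matrices, with
derivatives $f_\alpha$ and $f_{\alpha\beta}$. Under $\delta M=[X,M]$ the gradient
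of $\F$ varies by its commutator with $X$. Therefore, at a diagonal matrix with
distinct eigenvalues,
\be\label{gdiag}
ds^2=\sum_{\alpha,\beta}f_{\alpha\beta}\,dM_{\alpha\alpha}dM_{\beta\beta}
+\sum_{\alpha\neq\beta}\frac{f_\alpha-f_\beta}{y_\alpha-y_\beta}\,
|dM_{\alpha\beta}|^2\,.
\ee

Let $P$ be the momentum of $M$. The $\mathrm{U}(n)$ Noether charge $\mu$ equals
$[M,P]$ plus a fermionic bilinear. Following \cite{KKS}, we impose
\be\label{mom}
\mu=i\,(vv^\dagger-\nu I)\,,\qquad v\in\mathbb{C}^n\,,\qquad v^\dagger v=n\nu\,,
\qquad \nu>0\,,
\ee
and divide by $\mathrm{U}(n)$. All $F(4)$ generators are $\mathrm{U}(n)$
invariant, so they descend to the reduced phase space with unchanged brackets.

In the gauge $M=\mathrm{diag}(y_\alpha)$, the diagonal part of \eqref{mom} sets
$|v_\alpha|^2$ equal to $\nu$ plus a fermionic bilinear. The residual
$[\mathrm{U}(1)]^n$ makes the $v_\alpha$ positive. The off-diagonal part then
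fixes $P_{\alpha\beta}$ to be $i\nu/(y_\alpha-y_\beta)$ plus fermionic terms. We
are left with $n$ coordinates, their momenta and $8n^2$ fermions. By
\eqref{gdiag}, the bosonic limit of the Hamiltonian is
\be\label{Hred}
H_{\rm bos}=\frac12\sum_{\alpha,\beta}f^{\alpha\beta}p_\alpha p_\beta
+\sum_{\alpha<\beta}\frac{\nu^2}{(y_\alpha-y_\beta)(f_\alpha-f_\beta)}\,,
\ee
where $f^{\alpha\beta}$ is the inverse of $f_{\alpha\beta}$.

For the form \eqref{FIF} we pass to the coordinates
$x_\alpha=\frac{2\sqrt2}{3}\,y_\alpha^{3/2}$ of \cite{FI} and their momenta. Then
\be\label{HFI}
H_{\rm bos}=\frac12\sum_\alpha p_\alpha^2+\frac89\sum_{\alpha<\beta}
\frac{\nu^2}{\big(x_\alpha^{2/3}+x_\beta^{2/3}\big)
\big(x_\alpha^{2/3}-x_\beta^{2/3}\big)^2}\,.
\ee
The flag-manifold variables of \cite{FI} have been replaced by a constant, and
the whole of $F(4)$ is preserved. When two particles approach each other, the
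potential behaves as $\nu^2/(x_\alpha-x_\beta)^2$.

\subsection{Quantum reduction}

First let $\nu$ be an integer, $\nu\geq4(n-1)$. We take wave functions which are
polynomial in $v\in\mathbb{C}^n$, with the Bargmann scalar product in $v$, and
require
\be\label{equiv}
\Psi(UMU^\dagger,U\theta U^\dagger,U\chi_rU^\dagger,Uv)
=(\det U)^\nu\,\Psi(M,\theta,\chi_r,v)\,.
\ee
This condition is preserved by all $F(4)$ generators.

Let $e_{\alpha\beta}$ be the matrix units, and let $\Pi_{\alpha\beta}$ be the
even derivation of the Grassmann algebra defined by
$\theta\mapsto[e_{\alpha\beta},\theta]$, $\chi_r\mapsto[e_{\alpha\beta},\chi_r]$.
At diagonal $M$ the infinitesimal form of \eqref{equiv} reads (no sums)
\be\label{inf}
v_\alpha\frac{\partial\Psi}{\partial v_\alpha}=(\nu-\Pi_{\alpha\alpha})\Psi\,,
\qquad
(y_\alpha-y_\beta)\frac{\partial\Psi}{\partial M_{\alpha\beta}}
=\Big(v_\beta\frac{\partial}{\partial v_\alpha}+\Pi_{\alpha\beta}\Big)\Psi\,,
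\quad\alpha\neq\beta\,.
\ee
The eigenvalues of $\Pi_{\alpha\alpha}$ are integers of modulus at most $4(n-1)$.
In the chamber $y_1>\ldots>y_n$ we therefore have
$\Psi=\prod_\alpha v_\alpha^{\,\nu-\Pi_{\alpha\alpha}}\,\phi(y,\theta,\chi)$ with
an arbitrary function $\phi$. Inserting \eqref{inf} into \eqref{Qnil} and setting
$v_\alpha=1$, we find the supercharge acting on $\phi$:
\be\label{Qnu}
\bQ=G^{3/4}\Big(\sum_\alpha\theta_{\alpha\alpha}\frac{\partial}{\partial y_\alpha}
+\sum_{\alpha\neq\beta}\theta_{\alpha\beta}\,
\frac{\nu-\Pi_{\alpha\alpha}+\Pi_{\alpha\beta}}{y_\alpha-y_\beta}-W\Big)G^{-3/4}\,.
\ee
Here $G$ is the determinant of the metric \eqref{gdiag}. The second sum has the
structure found for the classical Calogero supercharges in \cite{KLPS}. The other
supercharges are obtained by commuting \eqref{Qnu} with $J_{ab}$. The generators
$J_{ab}$, $S_a$, $K$, $E$ keep their form, with $M$ diagonal. Up to a constant,
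the scalar product is
\be\label{prod}
\int d^ny\,\sqrt G\,\prod_{\alpha<\beta}(y_\alpha-y_\beta)^2\,
\Big(\phi\,,\ \prod_\alpha
\frac{\Gamma(\nu+1-\Pi_{\alpha\alpha})}{\Gamma(\nu+1)}\;\phi'\Big).
\ee

The reduced generators act on a space independent of $\nu$, and their
coefficients are polynomial in $\nu$. The $F(4)$ relations are thus polynomial
identities in $\nu$. The formal Hermiticity conditions with respect to
\eqref{prod} are rational identities in $\nu$. Both hold for infinitely many
integers, hence identically. The product \eqref{prod} is positive for
$\nu>4n-5$. We conclude that {\it \eqref{Qnu} defines a quantum $n$-particle
$F(4)$ mechanics for every real $\nu>4n-5$.} Smaller nonnegative integers $\nu$
are also allowed, and for them \eqref{equiv} selects the states with all
$\Pi_{\alpha\alpha}\leq\nu$.

\subsection{The $\kappa\,{=}\,0$ case}

At $\kappa=0$ the form \eqref{Fk} is of the type \eqref{wz}, and the reduction
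acts only on the free traceless matrix $Z=wz$ and its fermions. It turns them
into the relative motion of the $\mathcal{N}{=}\,8$ rational Calogero model
(cf.\ \cite{KLS1}). The reduced system is the extension \eqref{lift} of that
model, with $w$ in place of the center of mass. In terms of the eigenvalues
$Z_\alpha$, the Hamiltonian \eqref{Hred} becomes
\be\label{Hint}
H_{\rm bos}=\frac{p_w^2}{2\,(w-R^2/w^3)}
+w\,\bigg(\frac12\sum_\alpha P_\alpha^2
+\sum_{\alpha<\beta}\frac{\nu^2}{(Z_\alpha-Z_\beta)^2}\bigg),
\ee
where $R^2=\sum_\alpha Z_\alpha^2$ and
$\sum_\alpha Z_\alpha=\sum_\alpha P_\alpha=0$.

This classical system is solvable by quadratures for any $n$. In polar
coordinates the Calogero Hamiltonian in the brackets equals
$\frac12p_R^2+\mathcal{I}/R^2$, where $\mathcal{I}$ depends only on the angular
variables. So $\mathcal{I}$ is conserved. At fixed $\mathcal{I}$, the two degrees
of freedom $w,R$ possess two independent commuting integrals: $H_{\rm bos}$ and
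the conformal Casimir
\be
4KH_{\rm bos}-\Big(\frac23\,wp_w+\frac43\,Rp_R\Big)^2,\qquad
K=\frac29\,w^3+\frac{2R^2}{3w}\,.
\ee
The angular variables follow the flow of $\mathcal{I}$ in the time
$\int wR^{-2}dt$. This flow is a reparametrization of the angular motion of the
ordinary Calogero model, which is known explicitly \cite{OP}.

\section{Concluding remarks}

We have shown that the $F(4)$ sigma models with eight fermions per boson are
classified by cubic forms and that each of them has a quantum version. The model
of \cite{FI} is one member of a family with $n^2(n^2-1)(n^2-2)/6$ parameters and
the same field content. Every member has the explicit lowest-weight states of
Section 3.3. Beyond sigma models, we obtained an $F(4)$ extension of any
$OSp(8|2)$ mechanics, and $n$-particle systems with the two couplings $\kappa$
and $\nu$.

The classification is local and concerns supercharges of the form
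\eqref{class}. It does not cover other field contents, such as the model of
\cite{KN1} in which $so(7)$ also acts on the bosons. The Hamiltonians
\eqref{HFI} and \eqref{Hint} differ from the ordinary rational Calogero
Hamiltonian, and we have established integrability only for the bosonic system
\eqref{Hint}.

The quantum generators were constructed as differential operators. Unitarity,
including the absence of boundary terms, was proved for the modules
\eqref{tower}. It remains to determine the boundary conditions on
$\partial\mathcal{C}$ which preserve $F(4)$ on the full space of
square-integrable functions, and to find the rest of the spectrum. Formula
\eqref{Qnil} suggests that the short multiplets are governed by the
finite-dimensional cohomology of multiplication by $W$.

\section*{Appendix: Independence of the ordered monomials}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

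We show that, in the realization \eqref{free}, the ordered monomials of degree at
most $d$ in $\hat S_a$, $\hat Q_a$, $\hat\Sigma_{ab}$ ($a<b$), $\hat E$, $\hat H$
are linearly independent over functions of $\hat K$ whenever $L>d$. The factors
$\partial_w^{\,\ell}$ and the monomials in $\eta$ in \eqref{normal} act on other
variables and can be separated first.

Suppose that there is a linear relation. Keep its terms of highest total degree
in $\partial_i$ and $\psi^i_a$, and replace these operators by commuting
variables $p_i$ and Grassmann variables $\psi^i_a$. Evaluate the result at
$Z=(R,0,\ldots,0)$ with any $R>0$. Up to constant factors, the generators are
replaced by
\be
\begin{gathered}
\hat S_a\to R\,\psi^1_a\,,\qquad \hat E\to R\,p_1\,,\qquad
\hat H\to p_1^2+p'\!\cdot p'\,,\\
\hat Q_a\to p_1\psi^1_a+p'\!\cdot\psi'_a\,,\qquad
\hat\Sigma_{ab}\to\psi^1_a\psi^1_b+\psi'_a\!\cdot\psi'_b\,,
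\end{gathered}
\ee
where the primes denote the components $2,\ldots,L$. These expressions are
related by an invertible triangular substitution to $\psi^1_a$, $p_1$ and the
scalar products
\be\label{inv}
p'\!\cdot p'\,,\qquad p'\!\cdot\psi'_a\,,\qquad \psi'_a\!\cdot\psi'_b\,.
\ee

By the second fundamental theorem for the orthogonal group \cite{Weyl}, the
products of $\ell$ Kronecker symbols corresponding to the different pairings of
$2\ell$ indices are linearly independent in dimension $L-1\geq\ell$. Hence the
quantities \eqref{inv} obey no relation of degree at most $d$ other than graded
commutativity. The coefficients of the highest terms thus vanish at
$\hat K=R^2/2$. Descending in the degree and varying $R$, we find that all
coefficients vanish.

\end{document}
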